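\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The light cone of UV-regularized fermions]{Optimal light cones for fermions in $\R^d$\\ with UV-regularized interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the Lieb-Robinson light cone for the continuum fermion systems of Gebert, Nachtergaele, Reschke and Sims. It is $t\sqrt{\log t}$ without external potential, and $t\log t/\log\log t$ for their class of external potentials. Matching lower bounds show that there is no linear light cone. For Gaussian pair potentials of large range, every creation operator spreads over a distance of order exactly $t\sqrt{\log t}$. We also construct the infinite-volume dynamics for all integrable pair potentials, with no smoothness of the external potential if $d\le3$.
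\end{abstract}
\maketitle

\section{Introduction}

This paper asks how fast observables spread in a system of interacting fermions in $\R^d$. Without an ultraviolet regularization, the Heisenberg dynamics is in general not strongly continuous and does not preserve the CAR algebra \cite{S}. Regularized models were constructed by Narnhofer and Thirring \cite{NT} and by Gebert, Nachtergaele, Reschke and Sims \cite{GNRS}. We study the latter model, in which the particles in the interaction term are smeared by a Gaussian of width $\sigma$.

The main estimate of \cite{GNRS} is a bound of Lieb-Robinson type \cite{LR} on the part of the anticommutator $\{\tau_t(a(f)),a^\#(g)\}$ that is due to the interaction. For large $t$ and supports at distance $r$, it has the form $\exp(Ct^{6d+1}-cr/t^2)$. It is therefore useful for $r\gg t^{6d+3}$. Hinrichs, Lemm and Siebert \cite{HLS} allowed potentials with finite smoothness and power-law decay, and obtained an almost linear light cone for one particle. Their many-body bound decays like a power of $r$ and still grows exponentially in a power of $t$. Related results are the bounds of Bachmann and De Nittis \cite{BDN} for interactions built from localized frames, and the state-dependent bound of Lemm, Lu and Singh \cite{LLS} for unregularized fermions in one dimension, whose light cone is exponential in $t$.

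One would like a linear light cone, as on a lattice. We show that there is none, and we find what replaces it. Precise statements are in Section \ref{sec:results}.

\smallskip\noindent
\textbf{Propagation bound.} {\em Under the hypotheses of \cite{GNRS}, the many-body anticommutator is bounded by a power of $1+|t|$ times}
\[
\exp\big(-c\min\{\xi\log(e+\xi),r\}\big),\qquad \xi=r/(1+|t|).
\]
{\em Without external potential, $\xi\log(e+\xi)$ can be replaced by $\xi^2$.}

\smallskip\noindent
\textbf{Optimality.} {\em The resulting cones, $r\sim t\log t/\log\log t$ and $r\sim t\sqrt{\log t}$, cannot be improved by more than a constant factor.}

\smallskip\noindent
\textbf{Spreading of a fixed observable.} {\em Without external potential, and for a Gaussian pair potential of large range, the distance from $\tau_t(a(f))$ to the algebra of the ball of radius $\lambda t\sqrt{\log t}$ tends to $\|f\|_2$ for small $\lambda$ and to $0$ for large $\lambda$.}

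\smallskip
The logarithm has a simple origin. A particle of momentum $K$ feels the interaction with strength about $e^{-\sigma^2K^2}$. Within time $t$, momenta up to $\sigma^{-1}\sqrt{\log t}$ therefore matter.

The usual iteration cannot give these cones. It amplifies every signal by $e^{Ct}$, including the small tail carried ahead by fast particles. In kinetic reaction-transport equations the same mechanism produces fronts at $t^{3/2}$ \cite{BCN}. We instead switch the interaction on only inside an expanding ball. Near its boundary the tail has had no time to grow, and so the interaction outside can be restored at little cost. This is in the spirit of the cutoff of Brunet and Derrida for pulled fronts \cite{BD}. It is also related to the separation of short and long jumps in \cite{FGCG,MKN} and to the concatenation of localized short-time evolutions in \cite{KS}. For the lower bounds we detect a phase imprinted on one particle by many others. Siebert \cite{S} used such a phase, produced by a dense cluster at short times, to prove discontinuity of the unregularized dynamics.

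\section{The model and the main results}\label{sec:results}

Let $\mathfrak h=L^2(\R^d)$, with scalar product linear in the second argument. Let $\A$ be the CAR algebra over $\mathfrak h$, acting on Fock space, with $\{a(f),a^*(g)\}=\la f,g\ra$. We write $a^\#$ for $a$ or $a^*$, $B_r$ for the ball of radius $r$ about $0$, and $\A(B_r)$ for the unital $C^*$-algebra generated by the $a(f)$ with $f\in L^2(B_r)$. Fix $\sigma>0$ and set
\[
\varphi_x(y)=(2\pi\sigma^2)^{-d/2}e^{-|x-y|^2/2\sigma^2},\qquad a_x=a(\varphi_x),\qquad C_\sigma=\|\varphi_x\|_2^2 .
\]
With $p=-i\nabla$ and $m=e^{-\sigma^2p^2/2}$ we have $\la\varphi_x,f\ra=(mf)(x)$.

Throughout, $V$ is real, $h=-\Delta+V$ is self-adjoint on $H^2(\R^d)$, and $W\in L^1(\R^d)$ is real and even. For bounded measurable $\Lambda\subset\R^d$ let
\[
W_\Lambda=\frac12\int_\Lambda\int_\Lambda W(x-y)\,a_x^*a_y^*a_ya_x\,dx\,dy,\qquad H_\Lambda=d\Gamma(h)+W_\Lambda,
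\]
and $\tau_t^\Lambda(X)=e^{itH_\Lambda}Xe^{-itH_\Lambda}$. Then $\tau^\emptyset_t(a(f))=a(f_t)$ with $f_t=e^{ith}f$. As in \cite{GNRS}, we study
\[
F_t^\Lambda(f,g)=\big\|\{\tau_t^\Lambda(a(f)),a^*(g)\}-\la f_t,g\ra\big\|+\big\|\{\tau_t^\Lambda(a(f)),a(g)\}\big\| .
\]

\begin{assumption}\label{ass}
One of the following holds, with constants $a,c_W>0$.
\begin{itemize}
\item[(A)] $V=0$ and $|W(x)|\le c_We^{-a|x|}$.
\item[(B)] $V$ is the Fourier transform of a finite measure of compact support, and $|W(x)|\le c_We^{-a|x|}$.
\item[(C)] For an integer $n>3d+1$, $V$ has bounded derivatives of orders $0,\dots,n$, and $|W(x)|\le c_W(1+|x|)^{-n}$.
\end{itemize}
\end{assumption}

Case (B) contains the setting of \cite{GNRS}, and (C) is a hypothesis of the kind used in \cite{HLS}. We put $\Phi(\xi)=\xi^2$ in case (A) and $\Phi(\xi)=\xi\log(e+\xi)$ in case (B). Constants $C,c>0$ may change from line to line. They never depend on $\Lambda$ or $t$.

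\subsection{Propagation bounds}

\begin{theorem}[One particle]\label{thm:one}
Under Assumption \ref{ass}, with $r=|x-y|$ and $\xi=r/(1+|t|)$,
\[
|(e^{ith}\varphi_x)(y)|\le C\begin{cases}e^{-c\min\{\Phi(\xi),r\}}&\text{in cases (A), (B)},\\ (1+\xi)^{d-n}&\text{in case (C)}.\end{cases}
\]
\end{theorem}

\begin{theorem}[Lieb-Robinson bound]\label{thm:LR}
Under Assumption \ref{ass} there are $C,c>0$ such that the function
\[
\Gamma_t(r)=C|t|(1+|t|)^{4d+3}\begin{cases}e^{-c\min\{\Phi(\xi),r\}}&\text{in cases (A), (B)},\\ (1+\xi)^{3d+1-n}&\text{in case (C)},\end{cases}\qquad\xi=\frac r{1+|t|},
\]
has the following properties for all $\Lambda$ and $t\in\R$. For $f,g\in\mathfrak h$,
\begin{equation}\label{LR}
F_t^\Lambda(f,g)\le\iint\Gamma_t(|x-y|)\,|f(x)|\,|g(y)|\,dx\,dy .
\end{equation}
For $f\in L^2(B_1)$ and $r>0$,
\begin{equation}\label{loc}
\dist\big(\tau_t^\Lambda(a(f))-a(f_t),\,\A(B_r)\big)\le\Gamma_t(r)\|f\|_2 .
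\end{equation}
\end{theorem}

In cases (A) and (B), Young's inequality turns \eqref{LR} into
\begin{equation}\label{L2}
F_t^\Lambda(f,g)\le C(1+|t|)^{5d+4}e^{-c\min\{\Phi(\xi),r\}}\|f\|_2\|g\|_2,
\end{equation}
where $r$ is the distance between the supports. For a suitable $\lambda$, the right side tends to $0$ as $t\to\infty$ if $r\ge\lambda t\sqrt{\log t}$ in case (A), and if $r\ge\lambda t\log t/\log\log t$ in case (B). In case (C), $\Gamma_t(r)$ is small for $r\gg t^{1+(4d+4)/(n-3d-1)}$.

\subsection{The thermodynamic limit}

The existence results of \cite{GNRS,HLS} hold under weaker hypotheses.

\begin{theorem}\label{thm:TL}
Let $W\in L^1(\R^d)$, and suppose that $D(h^l)=H^{2l}(\R^d)$ for some integer $l>d/4$. There is a strongly continuous group $\tau_t$ of automorphisms of $\A$ such that $\tau_t^{\Lambda_j}(X)\to\tau_t(X)$ in norm, locally uniformly in $t$, for every $X\in\A$ and every increasing sequence of bounded measurable sets $\Lambda_j$ with union $\R^d$.
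\end{theorem}

For $d\le3$ one can take $l=1$. This covers all bounded $V$, and periodic potentials with Coulomb singularities in $d=3$. Assumption \ref{ass} implies the hypotheses of Theorem \ref{thm:TL} (see Lemma \ref{lem:sob}). Hence Theorem \ref{thm:LR} also holds for $\tau_t$ and the corresponding quantity $F_t$.

\subsection{Lower bounds}

\begin{theorem}[Optimality of the cones]\label{thm:opt}
Let $|W(x)|\le c_We^{-a|x|}$.
\begin{itemize}
\item[(i)] Let $V=0$ and $\int W\ne0$. For large $t$ there are unit vectors $f,g\in\mathfrak h$, supported in balls of radius $t$ at distance $(2/\sigma+o(1))\,t\sqrt{\log t}$, with $F_t(f,g)\ge2-o(1)$.
\item[(ii)] Let $V(x)=2\cos x_1$, $W\ge0$ and $\int W>0$. Along a sequence $t\to\infty$ there are such $f,g$ at distance at least $c\,t\log t/\log\log t$.
\end{itemize}
\end{theorem}

Thus both cones in \eqref{L2} have the right order. Since $\|f\|_1\|g\|_1\le Ct^d$ here, a bound of the form $C(1+|t|)^N e^{-\mu(r-v|t|)}\|f\|_1\|g\|_1$ is false for all $N,v$ and $\mu>0$.

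The functions in Theorem \ref{thm:opt} depend on $t$. The next theorem concerns a fixed observable.

\begin{theorem}[Spreading]\label{thm:spread}
Let $V=0$ and $W(x)=we^{-|x|^2/2b^2}$, with $w\ne0$ and $b\ge1400\,d\sigma$. There is $\lambda_1<\infty$ such that, for every $f\in\mathfrak h$,
\[
\lim_{t\to\infty}\dist\big(\tau_t(a(f)),\,\A(B_{\lambda t\sqrt{\log t}})\big)=\begin{cases}\|f\|_2&\text{if }0<\lambda<2/\sigma,\\ 0&\text{if }\lambda>\lambda_1.\end{cases}
\]
\end{theorem}

\begin{remark}
For $w=0$ the distance to $\A(B_{r(t)})$ tends to $0$ whenever $r(t)/t\to\infty$. So the logarithm is an effect of the interaction, however weak. We do not determine the critical value of $\lambda$. Nor do we decide whether $\|\{\tau_t(a_x),a_y^\#\}\|$, with both observables fixed Gaussians, stays of order one beyond every linear cone. The powers of $t$ in Theorem \ref{thm:LR} and the exponent in case (C) are not optimized.
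\end{remark}

\section{One-particle estimates. Proof of Theorem \ref{thm:one}}

Bounds on the speed of a particle in terms of its energy are well known; see \cite{APSS,HLS}. We need one with explicit dependence on the number of derivatives.

\begin{lemma}\label{lem:weight}
Let $k\ge2$ and $\kappa\ge\sqrt k$. Suppose that $e^{ith}\varphi_x\in H^k$ and $\|\partial_i^ke^{ith}\varphi_x\|_2\le\kappa^k$ for all $i,t,x$. Then, for $0<\mu\le1$ and $r>0$,
\[
\big\|1_{\{|\cdot-x|\ge\sqrt d\,r\}}e^{ith}\varphi_x\big\|_2\le C\exp\big(-\mu r+C\mu|t|\kappa e^{\mu r/k}\big),
\]
where $C$ depends only on $d$ and $\sigma$.
\end{lemma}

\begin{proof}
Take $x=0$ and $u=e^{ith}\varphi_0$. It suffices to treat the half-space $y_1\ge r$, since $2d$ such half-spaces cover the region. The weight
\[
\omega(y_1)=e^{-2\mu r}+(1+e^{2\mu(r-y_1)})^{-1}
\]
satisfies $|\omega'|\le2\mu\omega$ and $|\omega''|\le4\mu^2\omega$. Put $b_j^2=\int\omega|\partial_1^ju|^2>0$. For $1\le j<k$, integration by parts gives
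\[
b_j^2=-\re\int\omega\,\overline{\partial_1^{j-1}u}\;\partial_1^{j+1}u+\frac12\int\omega''|\partial_1^{j-1}u|^2\le b_{j-1}b_{j+1}+2\mu^2b_{j-1}^2 .
\]
The ratios $\rho_j=b_j/b_{j-1}$ thus obey $\rho_j^2\le\rho_j\rho_{j+1}+2\mu^2$, and so $\rho_j^2\le\rho_{j+1}^2+4\mu^2$. Hence
\[
\rho_1^2\le\min_{1\le j\le k}\rho_j^2+4k\mu^2\le(b_k/b_0)^{2/k}+4k\mu^2 .
\]
Since $b_k\le\sqrt2\kappa^k$ and $b_0\ge e^{-\mu r}\sqrt{C_\sigma}$, we get $\rho_1\le C\kappa e^{\mu r/k}$. The Schr\"odinger equation gives $|\frac d{dt}b_0^2|\le4\mu b_0b_1=4\mu\rho_1b_0^2$. At $t=0$ we have $b_0\le Ce^{-\mu r}$. Finally, $\omega\ge1/2$ for $y_1\ge r$.
\end{proof}

For fixed $k,\kappa$ and large $\xi=r/(1+|t|)$, choose $\mu$ by $e^{\mu r/k}=\xi/\log\xi$. The second term in the exponent is then bounded, and we obtain
\begin{equation}\label{poly}
\big\|1_{\{|\cdot-x|\ge r\}}e^{ith}\varphi_x\big\|_2\le C_s(1+\xi)^{-s}\qquad\text{for every }s<k .
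\end{equation}

\begin{lemma}\label{lem:sob}
If $D(h^l)=H^{2l}$, then $\sup_{t,x}\|e^{ith}\varphi_x\|_{H^{2l}}<\infty$. In case (C) this holds for $2l\le n+2$. In case (B) it holds for all $l$, and for even $k$ one can take $\kappa=Ck/\log(e+k)$ in Lemma \ref{lem:weight}.
\end{lemma}

\begin{proof}
The graph norm of $h^l$ is conserved. By the closed graph theorem it is equivalent to the $H^{2l}$ norm. In case (C), multiplication by $V$ is bounded on $H^j$ for $j\le n$, and the statement about domains follows by induction on $l$.

In case (B) let $k=2l$, $\lambda=\lambda_*k/\log(e+k)$, $L_0=p^2+\lambda^2$ and $L=L_0+V$. We have $|\nabla\log(p^2+\lambda^2)^j|\le j/\lambda$, and $V$ is a superposition of shifts of $p$ by at most some $M_V$. Therefore, for $0\le j<l$,
\[
\|L_0^jVL_0^{-j}\|\le Ce^{M_Vk/\lambda}=C(e+k)^{M_V/\lambda_*}\le\lambda^2/2
\]
if $\lambda_*$ is a large constant. We may also assume $\lambda^2\ge k$. It follows that $\|L_0^jLL_0^{-j-1}-1\|\le1/2$. So $D(L^l)=H^{2l}$, and
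\[
\|L_0^le^{ith}\varphi_x\|_2\le2^l\|L^l\varphi_x\|_2\le3^l\|L_0^l\varphi_x\|_2\le\big(C(l+\lambda^2)\big)^l\le(C\lambda)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
In case (A), $|e^{ith}\varphi_x(y)|$ is at most $C\exp(-\sigma^2r^2/(8t^2+2\sigma^4))$ by the explicit formula. In the other cases we use the Gagliardo-Nirenberg inequality on unit balls $B$,
\begin{equation}\label{GN}
\|u\|_{L^\infty(B)}\le C\|u\|_{L^2(B)}^{1-d/2k}\|u\|_{H^k(B)}^{d/2k},\qquad k>d/2\text{ fixed}.
\end{equation}
By Lemma \ref{lem:sob}, $e^{ith}\varphi_x$ is uniformly bounded, so we may assume that $\xi$ is large. In case (C), combine \eqref{GN} with \eqref{poly}, for the even $k\in\{n+1,n+2\}$ and $s=k-1$.

In case (B), let $k$ be the largest even integer not exceeding $c_0\min\{\Phi(\xi),r\}$, where $c_0\le1$, and let $\mu=k/r$. For large $\xi$ we have $k\ge\sqrt\xi$, and hence $\kappa\le Cc_0\xi$. If $c_0$ is small, the exponent in Lemma \ref{lem:weight} is at most $-k/2$. Now apply \eqref{GN} with a fixed order of derivative.
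\end{proof}

\section{The many-body bound. Proof of Theorem \ref{thm:LR}}

We take $0\le t\le T$; negative times are treated in the same way. We first derive an integral inequality for a time-dependent interaction region. We then estimate its kernel and solve it in an expanding ball.

\subsection{An integral inequality}

Let $\Lambda(s)$ be either $\Lambda$ or $\Lambda\cap B_{R(s)}$, with $R$ continuous, and put $\cW(s)=W_{\Lambda(s)}$. Let $U$ solve $U'=i(d\Gamma(h)+\cW(t))U$, $U(0)=1$, in the interaction picture. Let $\alpha_{t,s}$ be conjugation by $U(t)U(s)^*$. For two such families, Duhamel's formula reads
\begin{equation}\label{duh}
\alpha_{t_1,t_0}(Z)-\alpha'_{t_1,t_0}(Z)=i\int_{t_0}^{t_1}\alpha_{t_1,s}\big([\cW(s)-\cW'(s),\alpha'_{s,t_0}(Z)]\big)\,ds .
\end{equation}
The CAR give
\begin{equation}\label{comm}
[W_\Lambda,a^*(g)]=\int_\Lambda\int_\Lambda W(x-y)\la\varphi_x,g\ra\,a_x^*a_y^*a_y\,dx\,dy .
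\end{equation}
Fix $f$, put $X(t)=\alpha_{t,0}(a(f))$, and define
\[
q(t,x)=\max_\#\|\{X(t),a_x^\#\}\|,\qquad D(t,g)=\max_\#\|\{X(t)-a(f_t),a^\#(g)\}\| .
\]
Then $q(t,x)\le|\la f_t,\varphi_x\ra|+D(t,\varphi_x)$. Expanding the commutator into four anticommutators gives
\begin{equation}\label{quartic}
\|[a_x^*a_y^*a_ya_x,X(t)]\|\le2C_\sigma^{3/2}\big(q(t,x)+q(t,y)\big).
\end{equation}
The next lemma is a time-dependent version of \cite[Lemma 4.1]{GNRS}.

\begin{lemma}\label{lem:volt}
With $b(s,x)=C_\sigma\int_{\Lambda(s)}|W(x-y)|\,(q(s,x)+2q(s,y))\,dy$,
\[
D(t,g)\le\int_0^tds\int_{\Lambda(s)}dx\,|\la g,e^{i(t-s)h}\varphi_x\ra|\,b(s,x).
\]
\end{lemma}

\begin{proof}
Use \eqref{duh} with $(t_1,t_0)=(0,t)$, $\cW'=0$ and $Z=a^\#(g)$. Anticommute with $a(f)$ and apply $\alpha_{t,0}$. The result is
\[
\{X(t)-a(f_t),a^\#(g)\}=-i\int_0^t\alpha_{t,s}\big(\{X(s),[\cW(s),a^\#(g_{s-t})]\}\big)\,ds .
\]
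Insert \eqref{comm} or its adjoint, and use $\{ABC,X\}=\{A,X\}BC-A\{B,X\}C+AB\{C,X\}$.
\end{proof}

\subsection{Bounds on the kernel}

For $v\ge1$ and $\mu,\eps\in(0,1]$, put
\[
\psi_s(z)=\Big(1+\frac{|z|}{1+|s|}\Big)^{-d-1},\qquad k_s(z)=\psi_s(z)\Big(\min\{1,e^{\mu(v|s|-|z|)}\}+\eps\Big).
\]
Note that $\int\psi_s=C(1+|s|)^d$.

\begin{lemma}\label{lem:kernel}
For all large $v$, and with $C$ independent of $v$,
\begin{equation}\label{kernel}
|(e^{ish}\varphi_x)(y)|+|\la\varphi_y,e^{ish}\varphi_x\ra|\le Ck_s(x-y),\qquad|W(z)|\le Ck_0(z).
\end{equation}
In cases (A) and (B), $\mu$ is a constant and $\eps=e^{-c\Phi(v)}$. In case (C), $\mu=n'v^{-1}\log(1+v)$ and $\eps=(1+v)^{-n'}$, where $n'=n-2d-1$. In every case $\mu v\to\infty$ as $v\to\infty$.
\end{lemma}

\begin{proof}
Let $\xi=|z|/(1+|s|)$. If $\xi\le v$, then $|z|-v|s|\le\xi$. So $k_s(z)/\psi_s(z)$ is at least $e^{-\mu\xi}$ for $\xi\le v$. It is always at least $\eps$, and at least $e^{-\mu|z|}$.

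In cases (A) and (B), Theorem \ref{thm:one} gives the bound $C\psi_s(z)(e^{-c\Phi(\xi)}+e^{-c|z|})$ for $|e^{ish}\varphi_x(x+z)|$, with a smaller $c$. Take $\mu=\min\{1,c,a/2\}$ and use $\Phi(\xi)\ge\xi-1$. In case (C) the bound is $C\psi_s(z)(1+\xi)^{-n'}$, and concavity gives $n'\log(1+\xi)\ge\mu\xi$ for $\xi\le v$. The same comparisons at $s=0$ apply to $W$. The estimate for the scalar product follows from
\begin{equation}\label{shift}
k_s(z+z')\le(1+|z'|)^{d+1}e^{|z'|}k_s(z).\qedhere
\end{equation}
\end{proof}

Write $S=1+T$, and let $f\in L^2(B_1)$. By \eqref{duh}, \eqref{comm} and \eqref{kernel},
\begin{equation}\label{apriori}
\|X(t)-a(f_t)\|\le C\int_0^t\!\!\int|\la f_s,\varphi_x\ra|\,dx\,ds\le CTS^d\|f\|_1 .
\end{equation}
Hence $q\le M:=CS^{d+1}\|f\|_1$ everywhere, and we may assume $M\ge\|f\|_1$. For $L\ge0$ put
\[
R(s)=1+L+2vs,\qquad E(s,x)=e^{\mu(R(s)-|x|)} .
\]

\begin{lemma}\label{lem:step}
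Suppose that $q(s,x)\le\eta E(s,x)+\zeta$ for $x\in\Lambda(s)$, where $\eta\ge0$ and $\zeta\ge\eps M$. Then, for $t\ge s$, $x\in\Lambda(s)$ and $z\in\R^d$,
\[
k_{t-s}(z-x)\,b(s,x)\le C\psi_{t-s}(z-x)\big(\eta e^{-\mu v(t-s)}E(t,z)+\zeta\big).
\]
\end{lemma}

\begin{proof}
In each kernel, we pair the term containing $\eps$ with the bound $M$ and the other term with the hypothesis. Since $e^{-\mu|x-y|}E(s,y)\le E(s,x)$, we get
\[
|W(x-y)|\,q(s,y)\le C\psi_0(x-y)\big(\eta E(s,x)+\zeta\big),\qquad y\in\Lambda(s).
\]
Therefore $b(s,x)\le C\min\{M,\eta E(s,x)+\zeta\}$. Now use
\[
e^{\mu(v(t-s)-|z-x|)}E(s,x)\le e^{-\mu v(t-s)}E(t,z).\qedhere
\]
\end{proof}

\subsection{The expanding ball}

\begin{proposition}\label{prop:cone}
Let $v$ be sufficiently large, $f\in L^2(B_1)$, $R=R(T)$ and $\eps'=\eps+e^{-\mu L}$. If $g$ vanishes on $B_R$, then
\begin{align}
F_T^\Lambda(f,g)&\le CTS^{3d+3}R^d\eps'\,\|f\|_1\|g\|_1,\label{cone1}\\
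\dist\big(\tau_T^\Lambda(a(f))-a(f_T),\A(B_{2R})\big)&\le CTS^{3d+3}R^d\eps'\,\|f\|_2 .\label{cone2}
\end{align}
The constant and the threshold for $v$ do not depend on $T$ or $L$, and the constant does not depend on $v$.
\end{proposition}

\begin{proof}
Let $X$ and $q$ belong to $\Lambda(s)=\Lambda\cap B_{R(s)}$, and put $\bar\eta=MS^{d+1}\eps'$.

\emph{Step 1: the truncated dynamics.} Let $\eta$ be the supremum of $q(s,x)/E(s,x)$ over $0\le s\le T$ and $|x|\le R(s)$. Since $E\ge1$ there, $\eta\le M<\infty$. By \eqref{kernel} and \eqref{shift},
\[
|\la f_t,\varphi_z\ra|\le CMk_t(z)\le CM\eps'\psi_t(z)(E(t,z)+1).
\]
Lemmas \ref{lem:volt} and \ref{lem:step}, with $\zeta=\eps M$, give for every $z\in\R^d$
\begin{equation}\label{master}
\begin{split}
q(t,z)\le{}&CM\eps'\psi_t(z)(E(t,z)+1)\\
&+C\int_0^tds\int_{B_R}dx\,\psi_{t-s}(z-x)\big(\eta e^{-\mu v(t-s)}E(t,z)+\eps M\big).
\end{split}
\end{equation}
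For $\mu v\ge1$ we have $\int_0^\infty(1+s)^de^{-\mu vs}ds\le C/(\mu v)$. Consequently
\[
q(t,z)\le\frac{C\eta}{\mu v}E(t,z)+C\bar\eta\,(E(t,z)+1).
\]
Take $v$ so large that $C/(\mu v)\le1/2$. Dividing by $E$ and taking the supremum gives $\eta\le C\bar\eta$. Thus
\begin{equation}\label{qbounds}
q(t,z)\le C\bar\eta\,(E(t,z)+1)\quad(z\in\R^d),\qquad\int_{|z|>R(t)}q(t,z)\,dz\le CR^d\bar\eta .
\end{equation}
The second bound follows by integrating \eqref{master} over $|z|>R(t)$, where $E(t,z)\le1$.

\emph{Step 2: restoring the interaction.} The operator $W_\Lambda-\cW(t)$ involves only pairs with a point outside $B_{R(t)}$. By \eqref{quartic},
\[
\|[W_\Lambda-\cW(t),X(t)]\|\le C\int_{|y|>R(t)}dy\int dx\,|W(x-y)|\,\big(q(t,x)+q(t,y)\big).
\]
The terms in which $q$ is evaluated outside $B_{R(t)}$ contribute at most $CR^d\bar\eta$, by \eqref{qbounds}. If $|x|\le R(t)<|y|$, then $e^{-\mu|x-y|}E(t,x)\le1$, so that $|W(x-y)|\,q(t,x)\le C\psi_0(x-y)\bar\eta$. These terms also contribute at most $CR^d\bar\eta$. By \eqref{duh},
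\begin{equation}\label{close}
\|\tau_t^\Lambda(a(f))-X(t)\|\le CTR^d\bar\eta,\qquad0\le t\le T .
\end{equation}

\emph{Step 3: proof of \eqref{cone1}.} By \eqref{qbounds} and \eqref{close}, the full dynamics $\Lambda(s)=\Lambda$ satisfies the hypothesis of Lemma \ref{lem:step} with $\eta=C\bar\eta$ and $\zeta=CSR^d\bar\eta$. On the support of $g$ we have $E(T,z)\le1$. Lemma \ref{lem:volt} now gives $F_T^\Lambda(f,g)\le CTS^{d+1}R^d\bar\eta\|g\|_1$, which is \eqref{cone1}.

\emph{Step 4: proof of \eqref{cone2}.} We have $X(T)=Y(T)a(f_T)Y(T)^*$, where $Y(0)=1$ and $Y'=i\tau^\emptyset_{T-t}(\cW(t))Y$. This generator is built from the functions $e^{i(T-t)h}\varphi_x$ with $|x|\le R$. Restrict each of them to $B_{2R}$. Since $R\ge L+vT$, \eqref{kernel} shows that each changes by at most $CS^{d/2}\eps'$ in $L^2$. We obtain an even unitary $\tilde Y\in\A(B_{2R})$ with $\|Y(T)-\tilde Y\|\le CTR^dS^{d/2}\eps'$. It commutes with $a(1_{B_{2R}^c}f_T)$, so $\tilde Ya(f_T)\tilde Y^*-a(f_T)\in\A(B_{2R})$. Together with \eqref{close} and $\|f\|_1\le C\|f\|_2$, this proves \eqref{cone2}.
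\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LR}]
Let $f\in L^2(B_1)$, let $g$ vanish on $B_r$, and put $\xi=r/S$. We claim that \eqref{loc} holds at time $T$, and that
\begin{equation}\label{cube}
F_T^\Lambda(f,g)\le\Gamma_T(r)\|f\|_1\|g\|_1 .
\end{equation}
For bounded $\xi$, both claims follow from \eqref{apriori} and from Lemma \ref{lem:volt} with $b\le CM$. For large $\xi$, apply Proposition \ref{prop:cone} with $v=\xi/8$ and $L=r/8$. Then $2R\le r$ and $R^d\le S^d\xi^d$. In cases (A) and (B) we have $\xi^d\eps'\le Ce^{-c\min\{\Phi(\xi),r\}}$. In case (C), $L\ge v$ gives $\eps'\le2\eps$, and so $\xi^d\eps'\le C\xi^{3d+1-n}$. This proves the claims.

The choice of origin played no role. For general $f$ and $g$, cut both into pieces supported in cubes of diameter $1$. The function $F_T^\Lambda$ is subadditive and $L^2$-continuous in each argument. If $x$ and $y$ lie in a given pair of cubes, \eqref{cube} applies to that pair with some $r\ge|x-y|-2$. Summing over pairs and adjusting $C$ and $c$ gives \eqref{LR}.
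\end{proof}

\section{The infinite-volume dynamics. Proof of Theorem \ref{thm:TL}}

By Lemma \ref{lem:sob}, \eqref{poly} holds with some $s>d/2$. The Cauchy-Schwarz inequality on dyadic shells then shows that $\|e^{ith}\varphi_x\|_1$ is bounded uniformly in $x$ and $|t|\le T$. Hence the kernel $|\la\varphi_z,e^{ith}\varphi_x\ra|$ has uniformly bounded integrals in each of $x$ and $z$.

Take $f=\varphi_{x_0}$ and $\Lambda(s)=\Lambda$, and put $q_0(t,z)=|\la f_t,\varphi_z\ra|$. Extending the integrals in Lemma \ref{lem:volt} to $\R^d$, we get $q\le q_0+\mathcal Kq$. Here $\mathcal K$ is a positivity preserving operator that does not depend on $\Lambda$, and
\[
\|(\mathcal Ku)(t)\|_{L^j}\le C_T\int_0^t\|u(s)\|_{L^j}\,ds,\qquad j=1,\infty .
\]
Since $q$ is bounded, iteration gives $q\le\bar q:=\sum_{j\ge0}\mathcal K^jq_0\in L^1([0,T]\times\R^d)$. For $\Lambda\subset\Lambda'$, \eqref{duh} and \eqref{quartic} yield
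\[
\sup_{0\le t\le T}\|\tau_t^{\Lambda'}(a(f))-\tau_t^\Lambda(a(f))\|\le C\int_0^T\!\!\iint_{(\Lambda\times\Lambda)^c}|W(x-y)|\,\bar q(s,x)\,dx\,dy\,ds .
\]
By dominated convergence, the right side tends to $0$ as $\Lambda\uparrow\R^d$. Comparing two sequences with their union shows that the limit does not depend on the sequence. Negative times are handled in the same way.

The $\varphi_{x_0}$ span a dense subspace of $\mathfrak h$, because $m$ is injective. So the $a_{x_0}$ generate $\A$, and the convergence extends to all of $\A$. Since $W_\Lambda\in\A$, each $\tau^\Lambda$ is a strongly continuous group of automorphisms of $\A$ \cite[Prop.~5.4.1]{BR}. These properties pass to locally uniform limits. \qed

\section{A hole in the filled state. Proof of Theorem \ref{thm:opt}}

Define the Fourier multiplier
\[
\Sigma(p)=C_\sigma e^{-\sigma^2p^2}\int W(z)\big(1-e^{-|z|^2/4\sigma^2}\cos(p\cdot z)\big)\,dz .
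\]
Both $\Sigma$ and $\nabla\Sigma$ are $O((1+|p|)e^{-\sigma^2p^2})$.

\begin{lemma}\label{lem:hole}
$F_t(f,g)\ge|\la(e^{it(h+\Sigma)}-e^{ith})f,g\ra|$.
\end{lemma}

\begin{proof}
We work in the GNS representation of the completely filled state. Its cyclic vector $\Omega_1$ is annihilated by every $a^*(f)$. The state is invariant under $\tau^\emptyset$, and by the CAR, $\Omega_1$ is an eigenvector of $W_\Lambda$. So $\tau^\Lambda$ is implemented by a Hamiltonian $H$ with $H\Omega_1=0$. We have
\[
a_y^*a_ya_x\Omega_1=\big(C_\sigma a_x-\la\varphi_x,\varphi_y\ra a_y\big)\Omega_1 .
\]
The adjoint of \eqref{comm} therefore gives $Ha(f)\Omega_1=-a((h+\Sigma_\Lambda)f)\Omega_1$ for $f\in H^2$, where
\[
\Sigma_\Lambda=\int_\Lambda\int_\Lambda W(x-y)\big(C_\sigma|\varphi_x\ra\la\varphi_x|-\la\varphi_x,\varphi_y\ra|\varphi_y\ra\la\varphi_x|\big)\,dx\,dy .
\]
Hence $\tau_t^\Lambda(a(f))\Omega_1=a(e^{it(h+\Sigma_\Lambda)}f)\Omega_1$. The expectation of $\{\tau_t^\Lambda(a(f)),a^*(g)\}$ in $\Omega_1$ is thus $\la e^{it(h+\Sigma_\Lambda)}f,g\ra$. Since $\la\varphi_x,\varphi_y\ra=C_\sigma e^{-|x-y|^2/4\sigma^2}$, we have $\Sigma_\Lambda\to\Sigma$ strongly as $\Lambda\uparrow\R^d$.
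\end{proof}

Let $\ee$ be the first unit vector, and fix an $L^2$-normalized $\chi\in C_c^\infty(B_1)$. We use
\[
f(x)=t^{-d/2}\chi(x/t)e^{iKx_1},\qquad g(x)=f(x+2tK\ee),
\]
where $K\to\infty$ with $t$. The supports lie in balls at distance $2tK-2t$. The variable $t(p-K\ee)$ has a fixed distribution in the state $f$. By dominated convergence, we may therefore treat it as bounded. By Lemma \ref{lem:hole}, it suffices to show that $e^{ith}f$ and $-e^{it(h+\Sigma)}f$ are both within $o(1)$ of the same unimodular multiple of $g$.

\begin{proof}[Proof of (i)]
By the Riemann-Lebesgue lemma, $\Sigma(K\ee)\sim C_\sigma e^{-\sigma^2K^2}\int W$. So for large $t$ we can solve $t|\Sigma(K\ee)|=\pi$ with $K\sim\sigma^{-1}\sqrt{\log t}$. For bounded $t(p-K\ee)$,
\[
tp^2=2tK\ee\cdot p-tK^2+o(1),\qquad t\Sigma(p)=\pm\pi+o(1).
\]
Thus $e^{ith}f=e^{-itK^2}g+o(1)$ and $e^{it\Sigma}f=-f+o(1)$, and $\Sigma$ commutes with $h$.
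\end{proof}

\begin{proof}[Proof of (ii)]
Write $p=k+j\ee$, with $0\le k_1<1$ and $j\in\mathbb Z$, and let $0\le\lambda\le1$. On the fiber over $k$, the operator $h+\lambda\Sigma$ acts on $\ell^2(\mathbb Z)$ by
\[
u_j\mapsto\big(d_j+\lambda\Sigma(k+j\ee)\big)u_j+u_{j+1}+u_{j-1},\qquad d_j=|k+j\ee|^2 .
\]
Let $k_0=\ee/4$ and $|k-k_0|\le1/8$, and let $N$ be a large integer. From $d_j-d_N=(j-N)(j+N+2k_1)$ we get $|d_j-d_N|\ge\frac14\max\{N,|j-N|\}$ for $j\ne N$. The fiber operator is a bounded perturbation of $\operatorname{diag}(d_j)$. So it has a simple isolated eigenvalue $E(k,\lambda)=d_N+O(1)$. The normalized eigenvector $u$ satisfies $\sum_j(d_j-d_N)^2|u_j|^2\le C$, and hence $\sum_j|j-N||u_j|^2\le C/N$. The Feynman-Hellmann formula gives
\begin{equation}\label{FH}
\nabla_kE=2(k+N\ee)+O(1/N),\qquad\partial_\lambda E=\sum_j\Sigma(k+j\ee)|u_j|^2=O(1/N).
\end{equation}
Our hypothesis on $W$ makes $\Sigma$ strictly positive, so $\partial_\lambda E\ge c(|u_0|^2+|u_1|^2)$. The three-term recursion for $u$ gives $\frac12\le|u_N|\le(CN^2)^N(|u_0|+|u_1|)$. Therefore
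\[
e^{-CN\log N}\le\Delta_N:=E(k_0,1)-E(k_0,0)\le C/N .
\]
Take $t=\pi/\Delta_N$ and $K=N+1/4$. Then $t\to\infty$ and $K\ge c\log t/\log\log t$. Up to $o(1)$ in norm, $f$ is carried by $j=N$, and so by the eigenvectors $u$. For bounded $t(k-k_0)$, \eqref{FH} gives
\[
tE(k,\lambda)=tE(k_0,\lambda)+2tK\ee\cdot(k-k_0)+o(1).
\]
It follows that $e^{it(h+\lambda\Sigma)}f=e^{itE(k_0,\lambda)-2itK^2}g+o(1)$. The phases for $\lambda=0$ and $\lambda=1$ differ by $\pi$.
\end{proof}

\section{A fast beam. Proof of Theorem \ref{thm:spread}}

Put $r=\lambda t\sqrt{\log t}$. For compactly supported $f$ and large $\lambda$, the distance in the theorem tends to $0$. This follows from \eqref{loc}, applied to finitely many pieces of $f$, and from $\|1_{B_r^c}f_t\|_2\to0$. The distance is $1$-Lipschitz in $f$, so the same holds for all $f$.

From now on $\lambda<2/\sigma$. By density we may assume $\|f\|_2=1$ and $\hat f\in C_c^\infty$. We show that particles which start outside $B_r$ can shift the phase of $f$ by any prescribed amount.

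\begin{proposition}\label{prop:beam}
Fix $\theta$ with $\theta w>0$, and put $g=e^{ith}e^{i\theta m^2}f$. There are normalized Slater determinants $\Psi$, depending on $t$, with $a(g)\Psi=0$ and, as $t\to\infty$,
\[
\la\Psi,d\Gamma(1_{B_r})\Psi\ra\to0,\qquad\|\tau_t(a^*(f))\Psi-a^*(g)\Psi\|\to0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
Let $X_t\in\A(B_r)$ satisfy $D_t:=\|\tau_t(a^*(f))-X_t\|\le1$, so that $\|X_t\|\le2$. Proposition \ref{prop:beam} gives
\[
D_t\ge1-\re\la\Psi,a(g)X_t\Psi\ra-o(1).
\]
We have $\|1_{B_r^c}g\|_2\le Ct/r\to0$. Moreover, $\Psi$ is within $o(1)$ of a unit vector with no particles in $B_r$. On $\A(B_r)$, such a vector has the same expectations as the vacuum $\Omega$. Hence
\[
D_t\ge1-\re\la a^*(g)\Omega,X_t\Omega\ra-o(1).
\]
Average this over $\theta=\pm1,\dots,\pm n$, with the sign of $w$. We obtain
\[
\liminf_{t\to\infty}D_t\ge1-2\Big\|\frac1n\sum_{j=1}^ne^{\pm ijm^2}f\Big\|_2 .
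\]
Since $0<m(p)^2\le1$, the norm tends to $0$ as $n\to\infty$. Taking adjoints finishes the proof.
\end{proof}

The remaining subsections prove Proposition \ref{prop:beam}. Constants may depend on $f$, $\theta$ and $\lambda$.

\subsection{The state}

Choose $\chi\in C_c^\infty(\R^d;[0,1])$, supported in $\{|x|>\lambda\sigma\}$, with $\chi(-2\ee)=1$. Choose a nonzero $\zeta_0\in C_c^\infty(B_1;[0,1])$. Put
\[
\zeta=\zeta_0(p-K\ee),\qquad\rho=\|\zeta\varphi_0\|_2^2=e^{-\sigma^2K^2+O(K)},\qquad\nu(s)=\rho\,\chi(-2s\ee/t)^2\int W,
\]
and $\theta(s)=\int_0^s\nu$. For large $t$, we can choose $K$ so that $\theta(t)=\theta$. Then $\rho$ is a constant multiple of $1/t$, and $\sigma^2K^2\sim\log t$. With $\ell=Kt$, define
\[
\gamma=\zeta\,\chi(x/\ell)^2\,\zeta,\qquad0\le\gamma\le\zeta^2\le1 .
\]
We have $\tr\gamma\le C\ell^d$. Also $\tr(1_{B_r}\gamma)\to0$, because $B_r$ is at distance at least $c\ell$ from the support of $\chi(\cdot/\ell)$ and the kernel of $\zeta$ decays rapidly.

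Let $\Psi$ be the random Slater determinant in which the eigenvectors of $\gamma$ are occupied independently, with the eigenvalues as probabilities. Its average is the quasi-free state with density matrix $\gamma$. All its orbitals have momenta in $|p-K\ee|\le1$, so $a(g)\Psi=0$ for large $t$. By Markov's inequality, with probability $1-o(1)$ the particle number satisfies $N\le t^{d+1}$ and $\la\Psi,d\Gamma(1_{B_r})\Psi\ra=o(1)$. In the next two subsections, $\Psi$ is any such sample.

\subsection{Separating slow and fast particles}

On the $N$-particle space let
\[
H=\sum_ip_i^2+\sum_{i<j}w_{ij},\qquad w_{ij}=m_im_jW(x_i-x_j)m_im_j .
\]
This is the strong resolvent limit of $H_\Lambda$, so $H$ implements $\tau_t$ on Fock space. Add a distinguished particle $0$. On $\mathfrak h\otimes\bigwedge^N\mathfrak h$ put $\hat H=p_0^2+H+\sum_jw_{0j}$. The map $J(u\otimes\Psi)=a^*(u)\Psi$ is $\sqrt{N+1}$ times the antisymmetrizer, so $Je^{-is\hat H}=e^{-isH}J$.

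Let $\Theta=\Theta_0(\ee\cdot p-0.99K)$, where $0\le\Theta_0\le1$ is smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put $m'=\Theta m$, $\varphi_x'=\Theta\varphi_x$, $a_x'=a(\varphi_x')$ and
\[
\delta=t^{-0.49}.
\]
Since $0.99^2/2>0.49$, every Schwartz seminorm of $m'$ is $O(\delta)$. In particular,
\begin{equation}\label{small}
\|m'\|+\|\varphi_x'\|_2\le C\delta,\qquad\int|\la\varphi_0',\varphi_y'\ra|\,dy\le C\delta^2 .
\end{equation}
Define $w_{ij}'$, $H'$ and $\hat H'$ by replacing $m_j$ with $m_j'$ for all $j\ge1$. Then $\hat H'=p_0^2+H'+I$, where
\[
I=m_0Q(x_0)m_0,\qquad Q(x)=\int W(x-y)\,a_y'^*a_y'\,dy,\qquad\|Q(x)\|\le C\delta^2 .
\]
Let $T=t/\lceil\sqrt t\,\rceil$. For $0\le s\le t$ and $0\le s'\le T$ put
\[
\Psi_s=e^{-isH'}\Psi,\qquad\Xi_s=\big(e^{-ish-i\theta(s)m^2}g\big)\otimes\Psi_s,\qquad\Xi_{s,s'}=e^{-is'\hat H'}\Xi_s .
\]
Thus $J\Xi_0=a^*(g)\Psi$ and $J\Xi_t=a^*(f)\Psi_t$. Sums over $s$ run over $0,T,\dots,t-T$.

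\begin{lemma}\label{lem:leak}
$\|\tau_t(a^*(f))\Psi-a^*(g)\Psi\|\le\sum_s\|\Xi_{s,T}-\Xi_{s+T}\|+o(1)$.
\end{lemma}

\begin{proof}
Let $\beta=700\,d\sigma^2K$, $z_0=e^{\beta\ee\cdot p_0}$, and $z_j=e^{\beta(K-\ee\cdot p_j)}$ for $j\ge1$. Conjugation by $z_i$ replaces $W(x_i-x_j)$ with $W(x_i-x_j\pm i\beta\ee)$. This multiplies the modulus by
\[
G=e^{\beta^2/2b^2}\le e^{\sigma^2K^2/8}\le Ct^{1/7}.
\]
Fix $i\ge1$, and consider vectors antisymmetric in the particles other than $0$ and $i$. On them, the interaction terms of $H'$ containing particle $i$ add up to $m_i'Q(x_i)m_i'$, with $Q$ acting on those other particles. After conjugation by $z_i$, this operator has norm at most $CG\delta^4$, whatever $N$ is. Similarly, $z_iw_{0i}'z_i^{-1}$ and $z_0Iz_0^{-1}$ have norm at most $CG\delta^2$. All remaining terms commute with the weight in question. The Dyson series therefore shows that $\|z_i\,\cdot\,\|$ grows at most at the exponential rate $CG\delta^4$ under $H'$, and $CG\delta^2$ under $\hat H'$.

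Both $G\delta^4t$ and $G\delta^2T$ tend to $0$. On the momentum supports of $\Psi$ and $g$, the weights are at most $e^{C\beta}=t^{o(1)}$. Hence
\begin{equation}\label{weights}
\|z_j\Psi_s\|\le t^{o(1)}\quad(j\ge1),\qquad\|z_i\Xi_{s,s'}\|\le t^{o(1)}\quad(i\ge0).
\end{equation}

Next, $0\le1-\Theta_j\le e^{-\beta K/100}z_j=t^{-7d+o(1)}z_j$. Let $P=\Theta_i\Theta_j$, or $P=\Theta_j$ if $i=0$. Then
\[
w_{ij}-w_{ij}'=(1-P)w_{ij}+Pw_{ij}(1-P).
\]
Applied to a vector in \eqref{weights}, this has norm at most $Gt^{-7d+o(1)}$. There are at most $(N+1)^2$ pairs, $\|J\|\le(N+1)^{1/2}$, and
\[
t\,(N+1)^{5/2}\,G\,t^{-7d+o(1)}\to0 .
\]
Duhamel's formula now gives
\[
\|e^{-itH}\Psi-\Psi_t\|=o(1),\qquad\|e^{-iTH}J\Xi_s-J\Xi_{s,T}\|=o(T/t).
\]

The map $J$ is isometric on the subspace where $\ee\cdot p_0<K/2<\ee\cdot p_j$ for all $j\ge1$. The primed evolutions preserve the condition $\ee\cdot p_j\ge0.99K-1$. By \eqref{weights}, the part of $\Xi_{s,T}$ with $\ee\cdot p_0\ge K/2$ has norm at most $t^{-350d+o(1)}$. So
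\[
\|J\Xi_{s,T}-J\Xi_{s+T}\|\le\|\Xi_{s,T}-\Xi_{s+T}\|+o(T/t).
\]
Summing over $s$ bounds $\|e^{-itH}a^*(g)\Psi-a^*(f)\Psi_t\|$, and the lemma follows.
\end{proof}

\subsection{Reduction to free motion}

Let $w_{0j}'(s')$ denote $w_{0j}'$ conjugated by $e^{is'(p_0^2+p_j^2)}$. Put $I_0(s')=\sum_jw_{0j}'(s')$ and $u_s=e^{-i\theta(s)m^2}g$.

\begin{lemma}\label{lem:first}
$\displaystyle\|\Xi_{s,T}-\Xi_{s+T}\|\le\Big\|\int_s^{s+T}\big(I_0(s')-\nu(s')m_0^2\big)\,u_s\otimes\Psi\,ds'\Big\|+o(T/t)$.
\end{lemma}

\begin{proof}
Pass to the interaction picture with respect to $p_0^2+H'$, and expand both vectors to first order. Since $\|I\|+|\nu|\le C\delta^2$, the remainder is at most $CT^2\delta^4=o(T/t)$. This gives the claim with $e^{is'H'}Q(x)e^{-is'H'}$ in place of the freely evolved $Q(x)$.

To compare the two, let $W'$ be the interaction in $H'$, and let $v$ be a Schwartz function. As in \eqref{comm},
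\[
Z:=[W',a^*(v)]=\int(m'v)(x)\,O_x\,dx,\qquad O_x=\int W(x-y)\,a_x'^*a_y'^*a_y'\,dy .
\]
By the CAR, the anticommutator of two cubic monomials is a sum of terms, each with one contraction and four remaining factors. So \eqref{small} gives $\|\{O_x^*,O_{x'}\}\|\le\kappa(x-x')$ for a function $\kappa$ with $\|\kappa\|_1\le C\delta^6$. Therefore
\[
\|Z\|^2\le\|\{Z^*,Z\}\|\le C\delta^6\|m'v\|_2^2\le C\delta^8\|v\|_2^2 .
\]
By Duhamel's formula, the two evolutions of $a_y'$ differ by at most $Ct\delta^5$ up to time $t$. Those of $Q(x)$ differ by at most $Ct\delta^6=o(1/t)$, uniformly in $x$.
\end{proof}

\subsection{The mean field and its fluctuations}

The expectation of the freely evolved $Q(x)$ in the quasi-free state is $(W*n_{s'})(x)$, where
\[
n_{s'}(y)=\|\chi(x/\ell)\,\zeta e^{is'h}\varphi_y\|_2^2 .
\]
Let $\bar I(s')=e^{is'h}m\,(W*n_{s'})\,me^{-is'h}$ be the corresponding operator on particle $0$.

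We first compare $\bar I$ with $\nu m^2$. For $0\le s'\le t$,
\[
\|(x-y+2s'K\ee)\,\zeta e^{is'h}\varphi_y\|_2\le\|x\,\zeta\varphi_0\|_2+2t\sqrt\rho\le(e^{CK}+2t)\sqrt\rho\le Ct\sqrt\rho .
\]
Since $\chi^2$ is Lipschitz, it follows that $|(W*n_{s'})(x)-\nu(s')|\le C\rho\,(t+|x|)/\ell$. Moreover, $\||x|\,me^{-is'h}u_s\|_2\le Ct$. Hence
\begin{equation}\label{mean}
\|(\bar I(s')-\nu(s')m^2)u_s\|_2\le C\rho/K=o(1/t).
\end{equation}

We now bound the fluctuations. For a bounded operator $A$ on $\mathfrak h$, Wick's rule gives
\[
\mathbb E\|(d\Gamma(A)-\tr\gamma A)\Psi\|^2=\tr\gamma A^*(1-\gamma)A\le\|A\zeta\|_{\rm HS}^2 .
\]
Define $\mathcal X:\mathfrak h\to\mathfrak h\otimes\mathfrak h$ by $\mathcal X\phi=\int_s^{s+T}w_{01}'(s')\,(u_s\otimes\phi)\,ds'$. Expand particle $0$ in an orthonormal basis, and apply the last inequality to each component of $\mathcal X$. This gives
\[
\mathbb E\Big\|\int_s^{s+T}\big(I_0(s')-\bar I(s')\big)\,u_s\otimes\Psi\,ds'\Big\|^2\le\|\mathcal X\zeta\|_{\rm HS}^2 .
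\]
In momentum space, the kernel of $\mathcal X$ from $p$ to $(k+q,p-q)$ is a constant times
\[
\hat u_s(k)\,\hat W(q)\,m(k)\,m(k+q)\,m'(p)\,m'(p-q)\int_s^{s+T}e^{is'\mathcal E}ds',\qquad\mathcal E=2|q|^2+2q\cdot(k-p).
\]
As a function of $q_1$, $\mathcal E$ is quadratic with leading coefficient $2$. So the set $\{q_1:|\mathcal E|\le y\}$ has measure at most $2\sqrt y$, and therefore $\int\min\{T,2/|\mathcal E|\}^2dq_1\le CT^{3/2}$. Since $\hat W$ is Gaussian, we conclude that $\|\mathcal X\zeta\|_{\rm HS}^2\le C\delta^4T^{3/2}$. Summing over the $t/T$ values of $s$ gives
\begin{equation}\label{fluct}
\mathbb E\sum_s\Big\|\int_s^{s+T}\big(I_0(s')-\bar I(s')\big)\,u_s\otimes\Psi\,ds'\Big\|\le Ct\delta^2T^{-1/4}\le Ct^{0.02-1/8}\to0 .
\end{equation}

By Markov's inequality, there is a sample $\Psi$ for which the sum in \eqref{fluct} is $o(1)$, $N\le t^{d+1}$, and $\la\Psi,d\Gamma(1_{B_r})\Psi\ra=o(1)$. For this sample, Lemmas \ref{lem:leak} and \ref{lem:first} together with \eqref{mean} prove Proposition \ref{prop:beam}. \qed

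\end{document}
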